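\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\imm}{\looparrowright}
\DeclareMathOperator{\wu}{wu}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sq}{Sq}

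\title[Contact embeddings and the Wu invariant]{Contact embeddings of $(2m+1)$-manifolds into $(4m+1)$-space and the Wu invariant of almost contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m\ge2$, we determine which closed cooriented contact $(2m+1)$-manifolds embed into the standard contact $\R^{4m+1}$. If $m$ is odd, the top normal Chern class is the only obstruction. If $m$ is even, there is exactly one more, given by a higher-dimensional version of the Wu invariant, and it is non-trivial for every even $m$. We also construct a Stein fillable contact $(4m+1)$-manifold into which all closed cooriented contact $(2m+1)$-manifolds embed. As an application, we decide which of the standard contact lens spaces $S^{2m+1}/\Z_p$ embed into $\R^{4m+1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

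Every closed cooriented contact manifold of dimension $2m+1$ is a contact submanifold of $(\R^{4m+3},\xi_\std)$. This theorem of Gromov \cite{Gro86} (see also \cite{Mor04,Mar11}) is the counterpart of the easy Whitney embedding theorem. In the smooth category one can do better by removing double points: for $m\ge2$, every closed orientable $(2m+1)$-manifold embeds into $\R^{4m+1}$ \cite{HH63}.

We consider two problems about the contact version of this improvement. Here is the first.

\begin{problem}\label{Q:euclid}
Which closed cooriented contact manifolds $(M^{2m+1},\xi)$ admit a contact embedding into $(\R^{4m+1},\xi_\std)$?
\end{problem}

Write $1+\bar c_1(\xi)+\bar c_2(\xi)+\cdots$ for the inverse of the total Chern class of $\xi$. The class $\bar c_m(\xi)\in H^{2m}(M;\Z)$ is the normal Euler class of any such embedding, so it has to vanish (see \cite{Kas16,Sah20}). For $m=1$ this condition is sufficient. Partial results were obtained in \cite{EF17,PP18}, and the general statement follows from Kasuya's work \cite{Kas16} and the $h$-principle in codimension two \cite{CPP21,HH19}.

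For $m\ge2$, Kasuya \cite{Kas15} constructed contact embeddings in three cases: $m$ is odd and $H_1(M;\Z)=0$; $m=2$ and $M$ is simply connected; $m\ge4$ is even and $M$ is $2$-connected. In all of them the group $H^{2m}(M;\Z)$ is zero. Saha \cite{Sah20} and Nath--Saha \cite{NS20} treated certain $\pi$-manifolds and certain open books. To our knowledge, the general case has remained open for every $m\ge2$.

Our starting point is an idea of Tanabe \cite{Tan24} in the case $m=1$. An immersion of an oriented $3$-manifold into $\R^5$ has a {\it Wu invariant}, a half of the normal Euler class which depends on a parallelization \cite{Wu64,SST02}. Tanabe showed that the almost contact structure pins this half down for contact embeddings. For links of singularities he then read off the remaining invariant from a complex Seifert surface, the Milnor fiber, by the formula of Saeki--Sz\H{u}cs--Takase \cite{SST02}.

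We follow the same plan in higher dimensions, where parallelizations need not exist. When $m$ is even, we show that an almost contact structure by itself determines a class
\[\wu(\xi)\in H^{2m}(M;\Z)\quad\text{with}\quad 2\wu(\xi)=\bar c_m(\xi).\]
By analogy we call it the {\it Wu invariant of $\xi$} (Definition \ref{def:wu}). It leads to a complete answer to Problem \ref{Q:euclid}. Let $\lk$ denote the torsion linking pairing of $M$.

\begin{maintheorem}\label{main:euclid}
Let $m\ge2$. A closed connected cooriented contact manifold $(M^{2m+1},\xi)$ admits a contact embedding into $(\R^{4m+1},\xi_\std)$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $\bar c_m(\xi)=0$;
\item[(b)] if $m$ is even and $w_2(M)$ is the reduction of a torsion class $x\in H^2(M;\Z)$, then $\lk(x,\wu(\xi))=0$.
\end{itemize}
\end{maintheorem}

Under (a), the class $\wu(\xi)$ has order at most two. Hence the number in (b) lies in $\{0,\frac12\}\subset\R/\Z$ and does not depend on $x$.

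The proof goes as follows. By theorems of Gromov and Hatcher--Quinn, we must decide whether some formally contact immersion has a null-bordant double curve. All formally contact immersions arise from one of them by a single kind of local modification, whose effect is detected by the complex Whitney umbrella. Under (a), what is left is an obstruction of order at most two. We express it as the holonomy of a flat line bundle along the double curve, and compute it on an immersed Seifert surface with complex normal bundle. Double curves of immersions $M^n\imm\R^{2n-1}$ were studied earlier by Ekholm \cite{Ekh98} for spheres and by Grant \cite{Gra13} through normal bordism. The use of the complex umbrella comes from N\'emethi--Pint\'er \cite{NP15}.

\medskip

Since Euclidean space does not suffice, one may look for another target of the same dimension.

\begin{problem}\label{Q:universal}
Is there a closed contact $(4m+1)$-manifold into which all closed cooriented contact $(2m+1)$-manifolds embed?
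\end{problem}

For $m=1$, Etnyre--Lekili \cite{EL19} found a Stein fillable example on the twisted $S^3$-bundle over $S^2$. Their proof uses generators of mapping class groups of surfaces. Our description of double curves settles all the other dimensions.

\begin{maintheorem}\label{main:universal}
For every $m\ge2$, there is a closed contact $(4m+1)$-manifold with a subcritical Stein filling into which every closed connected cooriented contact $(2m+1)$-manifold admits a contact embedding. No subcritically Stein fillable contact manifold of smaller dimension has this property.
\end{maintheorem}

Condition (b) of Main Theorem \ref{main:euclid} follows from (a) in many cases, for instance for spin manifolds (Corollary \ref{cor:sufficient}). However, it cannot be dropped.

\begin{corollary*}[$=$ Corollaries \ref{cor:examples} and \ref{cor:lens}]
For every even $m\ge2$, there is a closed contact $(2m+1)$-manifold with $\bar c_m(\xi)=0$ which does not embed into $(\R^{4m+1},\xi_\std)$. For $m\ge2$, the standard contact lens space $S^{2m+1}/\Z_p$, where $\Z_p$ acts by scalars, embeds if and only if $\binom{2m}{m}$ is divisible by
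\[\begin{cases}2p&\text{if $m$ is even and $4\mid p$},\\ p&\text{otherwise}.\end{cases}\]
\end{corollary*}

\subsection*{Organization}
In \S\ref{sec:contact} we describe formally contact immersions, and in \S\ref{sec:double} we study their double curves. In \S\ref{sec:wu} we define the Wu invariant and relate it to double curves. The Main Theorems and their applications are proved in \S\ref{sec:main}.

Throughout, $m\ge2$, $n=2m+1$, and $M$ is a closed connected smooth $n$-manifold. Contact structures are cooriented, and contact embeddings preserve coorientations. Coefficients are integral unless indicated, and we identify $H^{2m}(M)$ with $H_1(M)$ by Poincar\'e duality.

\section{Contact and almost contact structures}\label{sec:contact}

\subsection{Basic notions}

An {\it almost contact structure} on $M$ is a splitting $TM=\R\oplus\xi$ together with a complex structure on $\xi$. It orients $M$. A contact structure determines an almost contact structure up to homotopy. For $(\R^{4m+1},\xi_\std)$ we may use the constant one, $\R\oplus\C^{2m}$.

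\begin{definition}\label{def:formal}
An immersion $f\colon(M,\xi)\imm(N,\eta)$ between almost contact manifolds is {\it formally contact} if $df$ is homotopic, through real monomorphisms $TM\to f^*TN$, to $\id_\R\oplus\phi$ for some complex monomorphism $\phi\colon\xi\to f^*\eta$.
\end{definition}

This property depends only on the regular homotopy class of $f$ and on the homotopy classes of the two structures. Contact immersions are formally contact. The normal bundle $\nu_f$ of a formally contact immersion has a complex structure with $\xi\oplus\nu_f\cong f^*\eta$. Since $\phi$ can be made unitary, and hence symplectic, Gromov's $h$-principle takes the following form.

\begin{theorem}[{\cite{Gro86}, \cite[Theorem 12.3.1]{EM02}}]\label{thm:gromov}
Let $(M,\xi)$ and $(N,\eta)$ be contact manifolds with $\dim N\ge\dim M+4$. Then every formally contact embedding of $M$ into $N$ is isotopic to a contact embedding.
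\end{theorem}

\subsection{Local modifications}

Let $\dim N=4m+1$. By the Smale--Hirsch theorem \cite{Sma59,Hir59}, regular homotopy classes of immersions $M\imm N$ correspond bijectively to homotopy classes of monomorphisms $TM\to TN$. In particular, immersions $S^n\imm\R^{4m+1}$ are classified by $\pi_n(V_{4m+1,n})$, where $V_{q,k}$ is the real Stiefel manifold.

For $f\colon M\imm N$ and $s\in\pi_n(V_{4m+1,n})$, let $f\#s$ be the connected sum of $f$ with an immersed sphere of class $s$ lying in a small ball disjoint from $f(M)$. We call it a {\it local modification} of $f$. It changes the differential only over a disk, and the difference element is $s$.

The space of complex monomorphisms $\C^m\to\C^{2m}$ is homotopy equivalent to $\U(2m)/\U(m)$. This space is $2m$-connected and its $n$-th homotopy group is $\Z$. Let
\[u\in\pi_n(V_{4m+1,n})\]
be the image of a generator under $\phi\mapsto\id_\R\oplus\phi$.

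\begin{lemma}\label{lem:formal}
Let $(M,\xi)$ and $(N^{4m+1},\eta)$ be almost contact manifolds.
\begin{itemize}
\item[(i)] Every map $M\to N$ is homotopic to a formally contact immersion.
\item[(ii)] If $f$ is formally contact, then the formally contact immersions homotopic to $f$ are, up to regular homotopy, exactly the immersions $f\#ju$ with $j\in\Z$.
\item[(iii)] Let $f$ be formally contact, and fix a homotopy of $df$ as in Definition \ref{def:formal}. Let $f'$ be an immersion which agrees with $f$ outside a disk $D$. After a local modification of $f'$ inside $D$, the given homotopy over $M\setminus\operatorname{int}D$ extends to a homotopy of $df'$ as in Definition \ref{def:formal}.
\end{itemize}
\end{lemma}

\begin{proof}
For a map $g\colon M\to N$, complex monomorphisms $\xi\to g^*\eta$ are the sections of a bundle with $2m$-connected fiber. Hence they exist. Any two are homotopic over the complement of a disk, and then differ by an element of $\pi_n(\U(2m)/\U(m))$, which can be arbitrary. The Smale--Hirsch theorem gives (i) and (ii).

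In (iii), the monomorphism $\phi$ extends over $D$ to a complex monomorphism $\xi\to f'^*\eta$, again by connectivity. The obstruction to extending the homotopy over $D$ then lies in $\pi_n(V_{4m+1,n})$, and a local modification removes it.
\end{proof}

\section{Immersions and their double curves}\label{sec:double}

In this section $M$ is oriented, and $N$ is an oriented $3$-connected $(4m+1)$-manifold, either closed or Euclidean space. Immersions are taken to be self-transverse.

\subsection{The obstruction group}

Put $P(M)=(M\times M\times S^\infty)/\Z_2$, where $\Z_2$ exchanges the first two factors and acts antipodally on the third. Up to homotopy, a map $C\to P(M)$ is a double covering $\tilde C\to C$ together with a map $\tilde C\to M$. An oriented bundle $\nu$ of rank $2m$ over $M$ gives a bundle $\nu^{[2]}$ over $P(M)$ with fibers $\nu_x\oplus\nu_y$. It is oriented because $\nu$ has even rank.

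\begin{definition}
Let $G(\nu)$ be the bordism group of closed oriented $1$-manifolds $C\to P(M)$ equipped with a spin structure on $\nu^{[2]}|_C$. Define homomorphisms
\[h\colon G(\nu)\to H_1(M),\qquad t\colon G(\nu)\to\Z_2\]
as follows: $h(C)$ is the class of $\tilde C$, and $t(C)$ counts the components of $C$ over which $\tilde C$ is connected. Let $\theta\in G(\nu)$ be the class of a constant circle with the non-constant spin structure.
\end{definition}

\begin{lemma}\label{lem:group}
We have $\ker h\cap\ker t=\{0,\theta\}$. If $w_2(\nu)$ is non-zero on some class in $H_2(M;\Z)$, then $\theta=0$.
\end{lemma}

\begin{proof}
Since $\pi_1(P(M))=\pi_1(M)\wr\Z_2$, the pair $(h,t)$ records the class of $C$ in $H_1(P(M))\cong H_1(M)\oplus\Z_2$. If it vanishes, then $C$ bounds a connected oriented surface over $P(M)$. The spin structure extends over the complement of a small disk in this surface, so the class of $C$ is $0$ or $\theta$.

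For the second assertion, take a closed connected oriented surface over $M\times\{\mathrm{pt}\}\to P(M)$ on which $w_2(\nu)\ne0$. On the complement of a disk, $\nu^{[2]}$ has a spin structure, and it does not extend over the disk. This is a null-bordism of $\theta$.
\end{proof}

An immersion $f\colon M\imm N$ has no triple points. Its double points form a closed $1$-manifold $C\subset N$, doubly covered by $\tilde C=f^{-1}(C)$, and
\begin{equation}\label{eq:normal}
TC\oplus\nu_f^{[2]}|_C\cong TN|_C .
\end{equation}
This orients $C$. The unique spin structure on $N$ and the bounding spin structure on each circle of $C$ determine a spin structure on $\nu_f^{[2]}|_C$. We obtain a class $\gamma(f)\in G(\nu_f)$, which is preserved under regular homotopy.

\begin{theorem}[{\cite[Theorem 2.3]{HQ74}, see also \cite[\S1]{KW10}}]\label{thm:HQ}
The immersion $f$ is regularly homotopic to an embedding if and only if $\gamma(f)=0$.
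\end{theorem}

\begin{remark}
The cited theorem holds for $3\dim M+3\le2\dim N$, which here means $m\ge2$. It is stated for the class of $C$ in a normal bordism group. The underlying space is the Borel construction of the space of triples $(x,\sigma,y)$, where $\sigma$ is a path from $f(x)$ to $f(y)$, and the coefficient bundle is $\nu_f^{[2]}-TN$.

This group is $G(\nu_f)$ for the following reasons. Forgetting $\sigma$ gives a $3$-connected map to $P(M)$. Deleting the diagonal, as in \cite{KW10}, has no effect since $n\ge5$. In dimensions at most two, a stable trivialization of an oriented bundle amounts to a spin structure. The summand $TN$ has a unique one. Finally, the summand $TC$ can be omitted, because every compact oriented surface has a spin structure which is bounding on each boundary circle.
\end{remark}

Let $G_0$ be the group defined as above for a point in place of $M$. Since $M$ is connected and $\nu$ is oriented, there is a canonical homomorphism $G_0\to G(\nu)$. Its image lies in $\ker h$, and it is an isomorphism for $M=S^n$. So an immersed sphere $a\colon S^n\imm N$ has a class $\gamma(a)\in G_0$. We use the same notation for elements of $G_0$ and for their images.

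Removing a disk from $M$ does not change $G(\nu)$, as $n\ge5$. This identifies $G(\nu_{f\#a})$ with $G(\nu_f)$. If the images of $f$ and $a$ are disjoint, the double curve of $f\#a$ is the union of their double curves, and therefore
\begin{equation}\label{eq:additive}
\gamma(f\#a)=\gamma(f)+\gamma(a).
\end{equation}

We also need Whitney's double point formula (see \cite{Her81}).

\begin{lemma}\label{lem:whitney}
Let $F\colon(W,\partial W)\imm(Q,\partial Q)$ be a neat self-transverse immersion of oriented manifolds, of even codimension and without triple points. Suppose that $W$ is compact and $F_*[W,\partial W]=0$. Then the preimage $\tilde\Sigma\subset W$ of the double point set is Poincar\'e dual to $-e(\nu_F)$.
\end{lemma}

\begin{proof}
Push $F$ off along a small generic normal section to get $F'$. The preimage of $F(W)$ under $F'$ is null-homologous, since $F_*[W,\partial W]=0$. It consists of the zero set of the section and a copy of $\tilde\Sigma$.
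\end{proof}

\subsection{Holonomy along double curves}\label{subsec:holonomy}

For a Hermitian line bundle $\ell$ with connection and a closed oriented curve $C$, let $\hol_\ell(C)\in\R/\Z$ be the holonomy. We normalize it so that $\hol_\ell(\partial S)$ is the integral of the first Chern form over the surface $S$.

Suppose that $\nu$ is a complex bundle of rank $m$ with an isomorphism
\begin{equation}\label{eq:det}
\det\nu\cong\ell\otimes\mu^{2},
\end{equation}
where $\ell$ is a flat Hermitian line bundle and $\mu$ is any line bundle. For a line bundle $L$ on $M$, let $\Nm L$ be the line bundle on $P(M)$ with fibers $L_x\otimes L_y$. Let $\lambda$ be the flat line bundle of order two associated with the double covering $M\times M\times S^\infty\to P(M)$. Exchanging two summands of rank $m$ has determinant $(-1)^m$, so
\begin{equation}\label{eq:det2}
\det\nu^{[2]}\cong(\Nm\ell\otimes\lambda^m)\otimes(\Nm\mu)^2 .
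\end{equation}
A spin structure on a complex bundle is the same as a square root of its determinant. By \eqref{eq:det2}, a spin structure on $\nu^{[2]}|_C$ therefore gives a square root $R$ of the flat bundle $(\Nm\ell\otimes\lambda^m)|_C$. It inherits a flat connection, and we put $\chi(C)=\hol_R(C)$.

\begin{lemma}\label{lem:chi}
This defines a homomorphism $\chi\colon G(\nu)\to\R/\Z$ such that
\[\chi(\theta)=\tfrac12,\qquad 2\chi(g)=\hol_\ell(h(g))+\tfrac m2\,t(g).\]
\end{lemma}

\begin{proof}
The bundle $R$ extends as a flat bundle over any bordism, so $\chi$ is well defined. For $\theta$, it is the non-trivial square root of the trivial flat bundle on a circle. The last formula computes the holonomy of $R^2$.
\end{proof}

\subsection{The complex Whitney umbrella}

Put $\omega=\gamma(u)\in G_0$. By \eqref{eq:additive},
\begin{equation}\label{eq:orbit}
\gamma(f\#ju)=\gamma(f)+j\omega .
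\end{equation}

\begin{proposition}\label{prop:omega}
We have $t(\omega)=1$ and $2\omega=m\theta$.
\end{proposition}

\begin{proof}
Consider the holomorphic map
\[\Phi\colon\C\times\C^m\to\C\times\C^m\times\C^m,\qquad\Phi(z,w)=(z^2,zw,w),\]
which is an immersion away from the origin. The function $|\Phi|^2$ has positive radial derivative there. Hence $\Phi$ is transverse to the unit sphere $S^{4m+1}$, and $\mathfrak S=\Phi^{-1}(S^{4m+1})$ is star-shaped. Radial deformation identifies $\mathfrak S$, with its complex tangencies, with the standard almost contact $S^n$ up to homotopy. The differential of $\Phi|_{\mathfrak S}$ is complex linear on complex tangencies and preserves their coorientations. So $\Phi|_{\mathfrak S}$ is formally contact.

The linear embedding $S^n\subset S^{4m+1}$ is also formally contact. By Lemma \ref{lem:formal}(ii) and \eqref{eq:orbit}, we get $\gamma(\Phi|_{\mathfrak S})=j\omega$ for some $j$. The only double points of $\Phi|_{\mathfrak S}$ are $\Phi(z,0)=\Phi(-z,0)$ with $|z|=1$, and they are transverse. They form one circle with connected preimage. Thus $t(j\omega)=1$, and so $t(\omega)=1$.

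Lemmas \ref{lem:group} and \ref{lem:chi} also apply to $G_0$, with $\nu=\C^m$ and with $\ell$ and $\mu$ trivial. They give $2\omega\in\{0,\theta\}$, $\chi(2\omega)=m/2$ and $\chi(\theta)=1/2$. Hence $2\omega=m\theta$.
\end{proof}

\section{The Wu invariant of an almost contact structure}\label{sec:wu}

Let $(M,\xi)$ be almost contact. A {\it complex coboundary} of $(M,\xi)$ is a compact connected stably complex manifold $W$ with $\partial W=M$ whose structure restricts to
\[TW|_M=\R\oplus\R\oplus\xi=\C\oplus\xi,\]
where the first summand is the outward normal. The complex bordism groups of $(\C P^\infty)^k$ vanish in odd degrees (see \cite{Sto68}). Hence complex coboundaries exist, and any finitely many line bundles on $M$ extend over a suitable one. We write $\bar c_m(W)$ for the $m$-th Chern class of the stable normal bundle of $W$.

\subsection{Definition}

In this subsection $m$ is even.

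\begin{lemma}\label{lem:parity}
For a closed stably complex manifold $Z^{2m+2}$ and $x\in H^2(Z)$, the number $\langle x\,\bar c_m(Z),[Z]\rangle$ is even.
\end{lemma}

\begin{proof}
We work modulo two, so that $\bar c_m=\bar w_{2m}$. Let $v$ be the total Wu class of $Z$. Then $\bar w=\Sq(v^{-1})$, and every class $y$ satisfies
\[\langle\bar w\,\Sq y,[Z]\rangle=\langle\Sq(v^{-1}y),[Z]\rangle=\langle y,[Z]\rangle .\]
Take $y=x+x^2+x^4+\cdots$. Then $\Sq y=x$, and $y$ has no term of degree $2m+2$, because $m+1$ is not a power of two.
\end{proof}

Flat Hermitian line bundles on $M$ form the compact group $\operatorname{Hom}(H_1(M),\R/\Z)$. Given such a bundle $\ell$, extend it to a line bundle $\hat\ell$ on some complex coboundary $W$, with a connection which is flat near $M$. Its Chern form defines a class $c_1(\hat\ell,\ell)\in H^2(W,M;\R)$. Put
\begin{equation}\label{eq:I}
I(\ell)=\tfrac12\bigl\langle c_1(\hat\ell,\ell)\,\bar c_m(W),[W,M]\bigr\rangle\in\R/\Z .
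\end{equation}

\begin{proposition}\label{prop:wu}
The number $I(\ell)$ does not depend on the choices. There is a unique class $\wu(\xi)\in H_1(M)$ such that $I(\ell)=\hol_\ell(\wu(\xi))$ for all $\ell$. It satisfies $2\wu(\xi)=\bar c_m(\xi)$.
\end{proposition}

\begin{proof}
Two choices glue to a closed stably complex manifold $Z$ with a line bundle. The two values of \eqref{eq:I} differ by $\frac12\langle x\,\bar c_m(Z),[Z]\rangle$, where $x$ is the first Chern class of that bundle. This is an integer by Lemma \ref{lem:parity}.

Extending two flat bundles over the same $W$, we see that $I$ is a homomorphism. For the trivial bundle with the connection defined by a closed $1$-form $\alpha$, Stokes' theorem shows that the right side of \eqref{eq:I} is a constant multiple of $\langle[\alpha]\,\bar c_m(\xi),[M]\rangle$. So $I$ is continuous, and Pontryagin duality gives the class $\wu(\xi)$.

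Finally, let $S\subset W$ be a surface dual to $\bar c_m(W)$. Then $\partial S$ is dual to $\bar c_m(\xi)$, and $2I(\ell)=\hol_\ell(\partial S)$ for every $\ell$. This proves the last assertion.
\end{proof}

\begin{definition}\label{def:wu}
We call $\wu(\xi)\in H_1(M)\cong H^{2m}(M)$ the {\it Wu invariant} of $\xi$.
\end{definition}

A torsion class $x\in H^2(M)$ is the first Chern class of a flat bundle $\ell$, and $\lk(x,y)=\pm\hol_\ell(y)$ for every torsion class $y\in H_1(M)$. We use this only when $2y=0$, so the sign plays no role.

\subsection{Wu invariant and Seifert surfaces}

Now $m\ge2$ is again arbitrary. Put $\R^{4m+2}_-=(-\infty,0]\times\R^{4m+1}$. The immersion in the next lemma takes the place of the Milnor fiber.

\begin{lemma}\label{lem:seifert}
Every complex coboundary $W$ of $(M,\xi)$ admits a neat self-transverse immersion $F\colon(W,M)\imm(\R^{4m+2}_-,\R^{4m+1})$ such that $f=F|_M$ is formally contact and $\nu_F$ has a complex structure which is stably inverse to that of $TW$.
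\end{lemma}

\begin{proof}
Choose $r$ such that $TW\oplus\R^{2r}$ is a complex bundle restricting to $\C\oplus\xi\oplus\C^r$ on $M$. The manifold $W$ is homotopy equivalent to a complex of dimension at most $2m+1$, and $\U(2m+1+r)/\U(m)$ is $2m$-connected. Hence there is a complex monomorphism
\[\Psi\colon TW\oplus\R^{2r}\to\C\oplus\C^{2m}\oplus\C^r.\]
Its cokernel is a complex bundle of rank $m$, stably inverse to $TW$.

Over $M$, the restriction of $\Psi$ to $\C\oplus\C^r$ is a map into a $4m$-connected complex Stiefel manifold. So we can deform $\Psi$ through complex monomorphisms until $\Psi|_M=\id_\C\oplus\phi\oplus\id_{\C^r}$.

The restriction of $\Psi$ to $\R^{2r}$ is now a map $W/M\to V_{4m+2+2r,2r}$, and the target is $(4m+1)$-connected. So we can deform $\Psi$ through real monomorphisms, relative to $M$, to $\Psi'\oplus\id_{\R^{2r}}$. Here $\Psi'\colon TW\to\R^{4m+2}$ is a monomorphism with $\Psi'|_M=\id_\R\oplus(\id_\R\oplus\phi)$. These deformations do not change the isomorphism class of the cokernel.

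By the Smale--Hirsch theorem, $\id_\R\oplus\phi$ is realized by a self-transverse immersion $f$. Extend it as a product over a collar. By the relative Smale--Hirsch theorem, it extends further to an immersion $F$ which maps the interior of $W$ into the open half-space and whose differential is homotopic to $\Psi'$. A small perturbation away from $M$ makes $F$ self-transverse.
\end{proof}

For such $F$, the bundle $\nu_f=\nu_F|_M$ is complex, with determinant $(\det\xi)^{-1}$.

\begin{proposition}\label{prop:formula}
Let $W$, $F$ and $f$ be as in Lemma \ref{lem:seifert}.
\begin{itemize}
\item[(i)] We have $t(\gamma(f))=0$.
\item[(ii)] Suppose that $m$ is even and $(\det\xi)^{-1}\cong\ell\otimes\mu^2$, where $\ell$ is flat and $\mu$ extends over $W$. Then the homomorphism $\chi$ of \S\ref{subsec:holonomy} satisfies
\[\chi(\gamma(f))=-\hol_\ell(\wu(\xi)).\]
\end{itemize}
\end{proposition}

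\begin{proof}
Since $3(2m+2)<2(4m+2)$, the immersion $F$ has no triple points. Its double points form a compact surface $\Sigma$, which is oriented because its normal bundle is $\nu_F^{[2]}|_\Sigma$. The boundary of $\Sigma$ is the double curve $C$ of $f$. The covering $\tilde C\to C$ extends to $\tilde\Sigma=F^{-1}(\Sigma)\to\Sigma$, which proves (i).

For (ii), let $\hat\mu$ be an extension of $\mu$. Then $\hat\ell=\det\nu_F\otimes\hat\mu^{-2}$ extends $\ell$. Extend the connection of $\ell$ to $\hat\ell$, keeping it flat near $M$.

Choose a spin structure on $\Sigma$ which is bounding on each boundary circle. With the spin structure of the half-space, it gives a spin structure on $\nu_F^{[2]}|_\Sigma$ extending the one in the definition of $\gamma(f)$. We apply \eqref{eq:det2} over $P(W)$, where $\lambda^m$ is trivial. It shows that the bundle $R$ on $C$ extends to a square root of $\Nm\hat\ell$ on $\Sigma$. Writing $\Omega$ for Chern forms, Stokes' theorem gives
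\[\chi(\gamma(f))=\frac12\int_\Sigma\Omega(\Nm\hat\ell)=\frac12\int_{\tilde\Sigma}\Omega(\hat\ell)\quad\text{in }\R/\Z.\]
By Lemma \ref{lem:whitney}, the class of $\tilde\Sigma$ in $H_2(W,M)$ is dual to $-e(\nu_F)=-\bar c_m(W)$. So the right side equals $-I(\ell)$.
\end{proof}

\section{Main results}\label{sec:main}

Theorems \ref{thm:gromov} and \ref{thm:HQ}, Lemma \ref{lem:formal}(ii) and \eqref{eq:orbit} combine to the following criterion.

\begin{proposition}\label{prop:criterion}
Let $f\colon(M,\xi)\imm(N,\eta)$ be a formally contact immersion between contact manifolds, with $N$ as in \S\ref{sec:double}. Then $f$ is homotopic to a contact embedding if and only if $\gamma(f)$ is a multiple of $\omega$. \qed
\end{proposition}

\subsection{On Main Theorem \ref{main:euclid}}

\begin{proof}[Proof of Main Theorem \ref{main:euclid}]
A formally contact immersion $f\colon M\imm\R^{4m+1}$ has normal Euler class $\bar c_m(\xi)$. By Lemma \ref{lem:whitney}, we have $h(\gamma(f))=-\bar c_m(\xi)$. Thus (a) is necessary, and we assume it from now on.

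Choose a complex coboundary $W$, and let $f$ be given by Lemma \ref{lem:seifert}. By Proposition \ref{prop:formula}(i) and Lemma \ref{lem:group},
\[\gamma(f)\in\{0,\theta\}.\]
All maps to $\R^{4m+1}$ are homotopic. Hence a contact embedding exists exactly when $\gamma(f)$ is a multiple of $\omega$. There are three cases.

\smallskip
{\it Case 1: $m$ is odd.} Then $\theta=2\omega$ by Proposition \ref{prop:omega}, so a contact embedding exists.

\smallskip
{\it Case 2: $m$ is even, and $w_2(M)$ is not the reduction of a torsion class.} A class in $H^2(M;\Z_2)$ which vanishes on $H_2(M;\Z)$ lies in $\operatorname{Ext}(H_1(M),\Z_2)$. The torsion subgroup $\operatorname{Ext}(H_1(M),\Z)$ of $H^2(M)$ maps onto this group. Therefore $w_2(\nu_f)=w_2(M)$ is non-zero on $H_2(M;\Z)$. By Lemma \ref{lem:group} we have $\theta=0$, so a contact embedding exists.

\smallskip
{\it Case 3: $m$ is even, and $w_2(M)$ is the reduction of a torsion class $x$.} Let $\ell$ be a flat bundle with $c_1(\ell)=x$. Since $c_1(\xi)$ also reduces to $w_2(M)$, there is a line bundle $\mu$ with $(\det\xi)^{-1}\cong\ell\otimes\mu^2$. We take $W$ so that $\mu$ extends over it.

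By Proposition \ref{prop:omega}, the multiples of $\omega$ are $0$ and $\omega$. We have $\gamma(f)\ne\omega$, since $t(\gamma(f))=0$ and $t(\omega)=1$. So a contact embedding exists if and only if $\gamma(f)=0$. As $\chi(\theta)=\frac12$, this is equivalent to $\chi(\gamma(f))=0$. By Proposition \ref{prop:formula}(ii), it is equivalent to $\lk(x,\wu(\xi))=0$.
\end{proof}

\begin{remark}
The proof uses only the homotopy class of the almost contact structure of the target. Main Theorem \ref{main:euclid} therefore holds for every contact structure on $\R^{4m+1}$ or $S^{4m+1}$, including the overtwisted ones.
\end{remark}

\subsection{On Main Theorem \ref{main:universal}}

We first construct the target. The space $B\SU$ is $3$-connected, and its homology is free, of finite type, and concentrated in even degrees. So it has a CW model with finitely many cells in each even dimension and no others. Let $K$ be the $2m$-skeleton, which is also the $(2m+1)$-skeleton, and let $E$ be the universal stable bundle on $K$.

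Since $4m+2>2\dim K$, there is a compact $(4m+2)$-manifold $V_0\simeq K$, with one handle for each cell, whose stable tangent bundle is the real bundle underlying $E$ \cite{Wal66}. The map $\SO(4m+2)/\U(2m+1)\to\SO/\U$ is $(4m+1)$-connected. Hence $V_0$ has an almost complex structure stably isomorphic to $E$. The boundary connected sum
\[V=V_0\,\natural\,(S^{2m}\times D^{2m+2})\]
is almost complex and has handles of index at most $2m$ only. By Eliashberg's theorem \cite{Eli90} (see also \cite{CE12}), its almost complex structure is homotopic to that of a subcritical Stein domain. Let $(N,\eta)$ be the contact boundary.

Write $N=N_0\cup N_1$, where $N_0$ is $\partial V_0$ minus a disk and $N_1$ is $S^{2m}\times S^{2m+1}$ minus a disk. The dual handles of $V_0$ have index at least $2m+2$, so the pair $(V_0,\partial V_0)$ is $(2m+1)$-connected. It follows that $N$ is $3$-connected, and that the homotopy equivalence $K\to V_0$ can be deformed into the interior of $N_0$.

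\begin{proof}[Proof of Main Theorem \ref{main:universal}]
{\it Step 1: an immersion with $h(\gamma(f))=0$.} Let $(M,\xi)$ be given. The bundle $\xi\oplus(\det\xi)^{-1}$ has trivial determinant, so it is stably induced from $E$ by a map $M\to K$. By Lemma \ref{lem:formal}(i), the composite $M\to K\to N_0$ is homotopic to a formally contact immersion $f$ into the interior of $N_0$.

The complex bundle $\nu_f$ is stably isomorphic to the line bundle $(\det\xi)^{-1}$. Since $m\ge2$, we get $e(\nu_f)=c_m(\nu_f)=0$. Also $f_*[M]=0$, because $\dim K<n$. Lemma \ref{lem:whitney} shows that $\gamma(f)\in\ker h$. By Lemma \ref{lem:group} and Proposition \ref{prop:omega}, the group
\[\bar G=(\ker h)/\langle\omega\rangle\]
is generated by $\theta$ and has order at most two. If $\bar G=0$, we are done by Proposition \ref{prop:criterion}. So assume that $\bar G\cong\Z_2$.

\smallskip
{\it Step 2: two spheres meeting in $\theta$.} Let $\rho\colon S^{2m+1}\to S^{2m}$ be an essential smooth map with a regular value $q$ whose preimage $C$ is a circle. Consider the embedded spheres
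\[a(y)=(q,y),\qquad b(y)=(\rho(y),y)\]
in $S^{2m}\times S^{2m+1}$. We may assume that they lie in the interior of $N_1$. They meet transversely along a copy of $C$.

The bundles $\nu_a$, $\nu_b$ and $TS^n$ have unique spin structures, and the last two add up to the spin structure of $b^*TN$. Give $(\nu_a\oplus\nu_b)|_C$ the sum of the first two. The spin structure which it induces on $C$ through \eqref{eq:normal} is then the one given by
\[TC\oplus T_qS^{2m}\cong TS^{2m+1}|_C .\]
This is the Pontryagin framing of $\rho^{-1}(q)$, and it is non-bounding because $\rho$ is essential. The bounding structure on $C$ thus corresponds to the other spin structure on $(\nu_a\oplus\nu_b)|_C$. Consequently, when both spheres are added to $f$, the circle $C$ contributes $\theta$ to $\gamma$.

\smallskip
{\it Step 3: removing the last obstruction.} Form the connected sums of $f$ with $a$ and with $b$ in two disjoint disks of $M$, using tubes which create no double points. Apply Lemma \ref{lem:formal}(iii) to each disk, with the same homotopy of $df$. After local modifications of $a$ and $b$, all four immersions
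\[f,\qquad f\#a,\qquad f\#b,\qquad f\#a\#b\]
are formally contact. By \eqref{eq:additive} and Step 2, their classes are
\[\gamma(f),\qquad\gamma(f)+\gamma(a),\qquad\gamma(f)+\gamma(b),\qquad\gamma(f)+\gamma(a)+\gamma(b)+\theta .\]
They lie in $\ker h$, and their sum in $\bar G$ is $\theta\ne0$. Four non-zero elements of $\Z_2$ would add up to zero. Hence one of the classes vanishes in $\bar G$, and Proposition \ref{prop:criterion} gives a contact embedding of $(M,\xi)$ into $(N,\eta)$.

\smallskip
{\it Step 4: minimality of the dimension.} There is a closed connected stably complex manifold $Y^{2m}$ whose stable tangent bundle is induced by a degree one map from a non-zero element of $\tilde K(S^{2m})$. For $m$ odd, take $Y=S^{2m}$ and twice a generator, which is trivial as a stable real bundle. For $m$ even, take $Y=Y_0\#Y_0$, where $Y_0$ is almost parallelizable with non-zero signature \cite{MK60}. The stable tangent bundle of $Y_0$ comes from some $y\ne0$ in $\widetilde{KO}(S^{2m})\cong\Z$, and that of $Y$ comes from the real bundle underlying $y\otimes\C$. In both cases $c_m(Y)\ne0$, and the lower Chern classes vanish.

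The map $\SO(2m+1)/\U(m)\to\SO/\U$ is $(2m+1)$-connected. So the stable complex structure of $Y\times S^1$ comes from an almost contact structure. By \cite{BEM15}, every almost contact structure on a closed manifold is homotopic to a contact structure. We obtain a contact structure $\xi$ on $Y\times S^1$ with $c(\xi)=1+c_m(\xi)$ and $c_m(\xi)\ne0$.

Let $g$ be a contact embedding of this manifold into some $(N',\eta')$ of dimension $2k+1$ with $k<2m$. The normal bundle has complex rank less than $m$, so $g^*c_m(\eta')=c_m(\xi)\ne0$. If $N'$ had a subcritical Stein filling, then $c_m(\eta')$ would extend over it. But such a filling is homotopy equivalent to a complex of dimension at most $k<2m$, a contradiction.
\end{proof}

\subsection{Applications}

The first application contains the three cases of \cite{Kas15}.

\begin{corollary}\label{cor:sufficient}
Suppose that $m$ is odd, or $M$ is spin, or $H_1(M)$ has no element of order two. Then $(M,\xi)$ embeds into $(\R^{4m+1},\xi_\std)$ if and only if $\bar c_m(\xi)=0$. In particular, it embeds whenever $H_1(M)=0$, and whenever all Chern classes of $\xi$ vanish.
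\end{corollary}

\begin{proof}
Assume (a), and let $m$ be even. If $M$ is spin, we may take $x=0$ in (b). If $H_1(M)$ has no element of order two, then $2\wu(\xi)=0$ forces $\wu(\xi)=0$. For the last assertion, note that $c_1(\xi)=0$ implies that $M$ is spin.
\end{proof}

Next we compute the Wu invariant of Boothby--Wang bundles. Let $X$ be a simply connected projective manifold of complex dimension $m$, let $A\in H^2(X)$ be an indivisible ample class, and let $p\ge1$. Let $W$ be the disk bundle of a negatively curved holomorphic line bundle with first Chern class $-pA$. The complex tangencies of $M_p=\partial W$ form a contact structure $\xi_p$. The group $H_1(M_p)\cong\Z_p$ is generated by the class $\varphi$ of a fiber. Put
\[s=\sum_{j=0}^m p^j\,\bigl\langle A^j\,\bar c_{m-j}(X),[X]\bigr\rangle .\]

\begin{theorem}\label{thm:BW}
We have $\bar c_m(\xi_p)=s\varphi$. If $m$ is even, then $s$ is even and $\wu(\xi_p)=\frac s2\varphi$. If moreover $c_1(X)\equiv A\pmod2$, then $(M_p,\xi_p)$ embeds into $(\R^{4m+1},\xi_\std)$ if and only if $2p$ divides $s$.
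\end{theorem}

\begin{proof}
Since $\bar c(W)=\bar c(X)(1-pA)^{-1}$, the class $\bar c_m(W)$ is dual to $s$ times a fiber disk. This gives the first assertion.

Let $m$ be even. Apply Lemma \ref{lem:parity} to the double of $W$ and the class dual to the zero section of $W$. It shows that $s$ is even. By the Gysin sequence, $H^2(M_p)=H^2(X)/\langle pA\rangle$, so every flat bundle $\ell$ on $M_p$ extends over $W$. By \eqref{eq:I}, the number $I(\ell)$ is $s/2$ times the integral of the Chern form over a fiber disk. Hence $I(\ell)=\hol_\ell(\frac s2\varphi)$, which is the second assertion.

If $c_1(X)\equiv A$, then $w_2(M_p)$ is the reduction of the pull-back $x$ of $A$. This class has order $p$, so $\lk(x,\cdot)$ is injective on $H_1(M_p)$. Conditions (a) and (b) together therefore say that $\frac s2\varphi=0$.
\end{proof}

\begin{corollary}\label{cor:examples}
For every even $m\ge2$, there is a closed contact $(2m+1)$-manifold with $\bar c_m(\xi)=0$ which does not embed into $(\R^{4m+1},\xi_\std)$.
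\end{corollary}

\begin{proof}
It suffices to find $X$, $A$ and $p$ with $c_1(X)\equiv A\pmod 2$ and $s\equiv p\pmod{2p}$.

For $m=2$, let $X$ be $\C P^2$ blown up at a point, $A=c_1(X)$, and $p=4$. Then $c_1^2=8$ and $c_2=4$, so $s=(8-4)-4\cdot8+16\cdot8=100\equiv4\pmod8$.

For $m\ge4$, let $X=\C P^2\times\C P^{m-2}$, and let $A$ be the sum of the two hyperplane classes. Then $c_1(X)\equiv A$. Take
\[p=\langle\bar c_m(X),[X]\rangle=6\tbinom{2m-4}{m-2}.\]
Both $p$ and $\langle A\,\bar c_{m-1}(X),[X]\rangle=-3\binom{2m-4}{m-2}-6\binom{2m-5}{m-3}$ are even. Hence $s\equiv p\pmod{2p}$.
\end{proof}

\begin{corollary}\label{cor:lens}
Let $\Z_p$ act on $S^{2m+1}\subset\C^{m+1}$ by scalars. If $m$ is even and $4\mid p$, then $(S^{2m+1}/\Z_p,\xi_\std)$ embeds into $(\R^{4m+1},\xi_\std)$ if and only if $2p\mid\binom{2m}{m}$. In all other cases, it embeds if and only if $p\mid\binom{2m}{m}$.
\end{corollary}

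\begin{proof}
This is the case $X=\C P^m$, where $\bar c_j(X)=(-1)^j\binom{m+j}{j}A^j$. Put $d=\binom{2m-1}{m-1}$, so that $\binom{2m}{m}=2d$ and
\[s\equiv(-1)^m d\,(2-p)\pmod{p^2}.\]
Condition (a) says that $p\mid2d$. If $m$ or $p$ is odd, it is sufficient by Corollary \ref{cor:sufficient}.

Let $m$ and $p$ be even. Then $c_1(X)\equiv A$ and $2p\mid p^2$, so the criterion of Theorem \ref{thm:BW} reads $p\mid d\,(1-p/2)$. If $p/2$ is odd, then $1-p/2$ is even and prime to $p/2$, and the criterion becomes $p\mid 2d$. If $p/2$ is even, then $1-p/2$ is prime to $p$, and it becomes $p\mid d$.
\end{proof}

For example, $\binom{12}{6}=4\cdot231$. So $S^{13}/\Z_4$ has no contact embedding into $\R^{25}$, although it embeds smoothly and $\bar c_6=0$. On the other hand, the corollary says that every $\R P^{2m+1}$ embeds. This agrees with a classical construction: squaring polynomials of degree at most $m$ embeds $(\C^{m+1}\setminus\{0\})/\{\pm1\}$ holomorphically into $\C^{2m+1}$ as a cone.

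\end{document}
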